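\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title[Eigenvalues of Cartan matrices]{Integral Eigenvalues of Cartan Matrices for 2-Blocks with Abelian Defect Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a block of a finite group with defect group $D$, and let $\rho(B)$ be the largest eigenvalue of its Cartan matrix. Kiyota, Murai and Wada asked whether $\rho(B)$ can be an integer only when it equals $|D|$ and the eigenvalues coincide with the elementary divisors. We prove this for every $2$-block with abelian defect groups, and we determine the possible values of $\rho(B)/|D|$ for these blocks. For odd primes we reduce the abelian case to quasisimple groups. The proof uses Cartan matrices twisted by automorphisms, together with a classification theorem of Eaton, Kessar, K\"ulshammer and Sambale.
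\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group with defect group $D$. The elementary divisors of its Cartan matrix are powers of $p$, and the largest is $|D|$. The eigenvalues are much less well understood. For the principal $2$-block of $A_5$ the largest one is $(7+\sqrt{33})/2$. Write $\rho(B)$ for the largest eigenvalue, and $R_B$ and $E_B$ for the multisets of eigenvalues and of elementary divisors. Kiyota, Murai and Wada \cite[Questions 1 and 2]{KMW} asked whether the conditions
\[
 \text{(a) } \rho(B)\in\mathbb Z, \qquad \text{(b) } \rho(B)=|D|, \qquad \text{(c) } R_B=E_B
\]
are equivalent. This is now stated as a conjecture \cite[1.1]{Y}. It is clear that (c) implies (b) and that (b) implies (a).

Kiyota, Murai and Wada proved the equivalence for cyclic blocks, tame blocks and blocks with normal defect group. They also showed that (b) implies (c) for $p$-solvable groups. Kunugi and Wada \cite{KuW} treated principal $2$-blocks with abelian defect groups, and Koshitani and Yoshii \cite{KY} treated principal $3$-blocks with abelian defect groups. We prove the equivalence for all $2$-blocks with abelian defect groups, with no restriction on the group or the block. The proof depends on the classification of finite simple groups. We do not settle the conjecture for odd primes or for nonabelian defect groups.

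\section{Preliminaries}

Let $\cO$ be a complete discrete valuation ring of characteristic zero whose residue field $k$ is algebraically closed of characteristic $p$. We assume that its field of fractions $K$ is large enough for the groups considered. Blocks and Morita equivalences are taken over $\cO$. Our general reference is \cite{N}.

The Cartan matrix $C_B$ is symmetric, positive definite, nonnegative and irreducible. Since $|D|C_B^{-1}$ has integer entries, every eigenvalue divides $|D|$ in the ring of algebraic integers. Therefore
\begin{equation}\label{eq:rational}
 \text{a rational eigenvalue of $C_B$ is a power of $p$ and is at most $|D|$.}
\end{equation}

Let $\Br(G)$ be the $\cO$-span of the irreducible Brauer characters of $G$. The Brauer character table is invertible over $\cO$, so $\Br(G)$ consists of \emph{all} $\cO$-valued class functions on the $p$-regular elements of $G$. Define an endomorphism $c_G$ of $\Br(G)$ by
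\[
 c_G(\varphi)=\Phi_\varphi ,
\]
where $\Phi_\varphi$ is the Brauer character of the projective cover of the simple module affording $\varphi$. On the direct summand belonging to a block $B$, the matrix of $c_G$ is $C_B$. If $N\trianglelefteq G$ and $b$ is a $G$-stable block of $N$, let $\Br(G|b)$ be the sum of the summands belonging to the blocks that cover $b$.

We call an endomorphism $c$ of a free $\cO$-module $M$ of finite rank \emph{split} if $M$ has a basis of eigenvectors whose eigenvalues are powers of $p$. Equivalently, there is a finite set $S$ of powers of $p$ such that
\begin{equation}\label{eq:split}
 \prod_{s\in S}(c-s)=0 \qquad\text{and}\qquad \prod_{t\in S\setminus\{s\}}\frac{c-t}{s-t}\;\text{ preserves $M$ for each } s\in S .
\end{equation}
In that case any larger set $S$ also works. Splitness passes to invariant direct summands and to tensor products, and a product of two commuting split endomorphisms is split. We use the same word for matrices. The elementary divisors of $C_B$ are powers of $p$, so they can be computed over $\cO$. Hence
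\begin{equation}\label{eq:RE}
 \text{if $C_B$ is split, then } R_B=E_B .
\end{equation}

\section{Normal Subgroups}

We need to follow $c_G$ through three kinds of extension. The first two lemmas are standard (compare \cite{ACS} and \cite{KW}), and we include their short proofs.

\begin{lemma}\label{lem:normalp}
Let $V$ be a normal $p$-subgroup of $G$, and identify $\Br(G)$ with $\Br(G/V)$. Then $c_G$ is $c_{G/V}$ followed by multiplication by the function $g\mapsto |C_V(g)|$.
\end{lemma}
\begin{proof}
The $p$-regular classes of $G$ and $G/V$ correspond, and $|C_G(g)|=|C_V(g)|\,|C_{G/V}(gV)|$ for $p$-regular $g$. The claim follows because the $\Phi_\varphi$ are determined by the relations saying that $\sum_\varphi\Phi_\varphi(g)\varphi(h^{-1})$ is $|C_G(g)|$ if $g$ and $h$ are conjugate, and $0$ otherwise.
\end{proof}

If $G=D\rtimes E$, with $D$ a $p$-group and $E$ a $p'$-group, then $c_G$ is multiplication by $g\mapsto|C_D(g)|$, which is split. A block with normal defect group is Morita equivalent to a block of such a group \cite{Ku}. An \emph{inertial} block is one that is basic Morita equivalent to its Brauer correspondent. Thus
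\begin{equation}\label{eq:inertial}
 \text{the Cartan matrix of an inertial block is split.}
\end{equation}

\begin{lemma}\label{lem:pprime}
Let $N\trianglelefteq G$ have index prime to $p$, and let $b$ be a $G$-stable block of $N$.
\begin{enumerate}
\item Multiplication by an $\cO$-valued class function of $G/N$ preserves $\Br(G|b)$ and commutes with $c_G$.
\item Suppose that $N$ is also normal of index prime to $p$ in $H$, and that $H\to G$ is a homomorphism which is the identity on $N$. Then pulling back intertwines $c_G$ and $c_H$.
\item If $B$ covers $b$, then $\rho(B)=\rho(b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $kG$-module $P$ is projective if and only if its restriction to $N$ is projective, and its radical is $J(kN)P$. So for projective $P$, the operator $c_G$ takes the Brauer character of $P/J(kN)P$ to that of $P$. Tensoring with a $k[G/N]$-module and pulling back to $H$ both preserve projectivity, and both commute with $P\mapsto P/J(kN)P$. This proves (1) and (2).

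For (3), restrict a positive eigenvector of $C_B$ to $N$. By (2) we get a nonzero nonnegative eigenvector of $C_b$ with eigenvalue $\rho(B)$. Now apply the Perron--Frobenius theorem.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $N\trianglelefteq G$, and suppose that $G/N$ has a normal Sylow $p$-subgroup $N'/N$ with complement $H/N$. Let $b$ be a $G$-stable block of $N$ whose simple modules are all $N'$-stable. Then restriction identifies $\Br(G|b)$ with $\Br(H|b)$, and on this module
\[
 c_G=\pi\cdot c_H, \qquad\text{where } \pi(h)=|C_{N'/N}(h)| .
\]
In particular, if $c_H$ is split on $\Br(H|b)$, then $c_G$ is split on $\Br(G|b)$.
\end{lemma}
\begin{proof}
By Green's theorem \cite[8.11]{N}, restriction is a bijection from the simple $kN'$-modules over $b$ to the simple modules of $b$. So if $U$ is a semisimple $kG$-module over $b$, then $kN$ and $kN'$ have the same image in $\End_k(U)$. Since $G=N'H$, the algebras $kH$ and $kG$ also have the same image. It follows that the simple $kG$-modules over $b$ remain simple and pairwise nonisomorphic on $H$. By Frobenius reciprocity every simple $kH$-module over $b$ arises in this way, and induction takes its projective cover to the corresponding projective cover for $G$.

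Let $\Phi$ be the Brauer character of a projective $kH$-module over $b$, and let $h\in H$ be $p$-regular. The induced character at $h$ is the sum of the values $\Phi(x^{-1}hx)$ over the cosets $xH$ fixed by $h$. There are $\pi(h)$ such cosets. Since $\Phi\in\Br(H|b)$ is the restriction of a class function of $G$, each term equals $\Phi(h)$. This gives the formula.

By Lemma \ref{lem:pprime}(1), multiplication by $\pi$ commutes with $c_H$. It is split, because the indicator functions of the classes of $H/N$ act as idempotents on $\Br(H|b)$. The last assertion follows.
\end{proof}

\section{Twisted Cartan Matrices}

An extension of degree prime to $p$ keeps the largest eigenvalue, but it can create new smaller ones. We describe these one coset at a time.

Let a cyclic $p'$-group $\langle\gamma\rangle$ act on $N$, not necessarily faithfully, and suppose that it stabilizes the block $b$. Put $Y=N\rtimes\langle\gamma\rangle$. Let $\Br_\gamma(b)$ be the set of functions in $\Br(Y|b)$ that vanish outside the coset $N\gamma$. By Lemma \ref{lem:pprime}(1) it is a direct summand invariant under $c_Y$.

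For each $\gamma$-stable irreducible Brauer character $\varphi$ of $b$, choose an extension $\tilde\varphi$ to $Y$. The other extensions are its twists by the linear characters $\lambda$ of $\langle\gamma\rangle$. All remaining irreducible Brauer characters over $b$ are induced from proper subgroups containing $N$, so they vanish on $N\gamma$. Hence the functions $\tilde\varphi\cdot 1_{N\gamma}$ form a basis of $\Br_\gamma(b)$.

Let $C_b^\gamma$ be the matrix of $c_Y$ in this basis, and let $P_\varphi$ be the projective indecomposable $\cO Y$-module belonging to $\tilde\varphi$. Its restriction to $N$ is the projective indecomposable module belonging to $\varphi$. The entries of $C_b^\gamma$ are
\begin{equation}\label{eq:trace}
 \sum_\lambda [P_\varphi:\lambda\tilde\psi]\,\lambda(\gamma)=\operatorname{tr}\bigl(\gamma \mid \Hom_{\cO N}(P_\psi,P_\varphi)\bigr).
\end{equation}
We call $b$ \emph{stably split} if $C_b^\gamma$ is split for every such action. Taking $\gamma=1$ shows that $C_b$ is then split.

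\begin{lemma}\label{lem:cosets}
Let $N\trianglelefteq X$ have index prime to $p$, and let $b$ be an $X$-stable block of $N$ which is stably split. Then $c_X$ is split on $\Br(X|b)$.
\end{lemma}
\begin{proof}
For a $p$-regular element $g\in X$, pull back along $N\rtimes\langle g\rangle\to X$ and multiply by $1_{Ng}$. By Lemma \ref{lem:pprime} this gives a map $r_g:\Br(X|b)\to\Br_g(b)$ that commutes with the Cartan operators. It satisfies $(r_gf)(g)=f(g)$. So for every polynomial $u$ over $K$ and every $f\in\Br(X|b)$,
\[
 \bigl(u(c_X)f\bigr)(g)=\bigl(u(C_b^g)\,r_gf\bigr)(g).
\]
Let $S$ be the set of all eigenvalues of the matrices $C_b^g$. Then $\prod_{s\in S}(c_X-s)f$ vanishes at every $g$, and each projector in \eqref{eq:split} takes $f$ to an $\cO$-valued function. An $\cO$-valued function in the $K$-span of $\Br(X|b)$ lies in $\Br(X|b)$. Thus \eqref{eq:split} holds.
\end{proof}

We have two sources of stably split blocks. The first is a theorem of Zhou.

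\begin{theorem}\cite{Z}\label{thm:zhou}
Let $N\trianglelefteq G$ have index prime to $p$. Every block of $G$ that covers an inertial block of $N$ is inertial.
\end{theorem}

By this theorem and \eqref{eq:inertial}, every inertial block is stably split. The second source requires only a Morita equivalence, which need not be basic.

\begin{lemma}\label{lem:A4}
Let $p=2$ and let $Q$ be an abelian $2$-group. A block $b$ which is Morita equivalent to $\cO Q$ or to $\cO(Q\times A_4)$ is stably split.
\end{lemma}
\begin{proof}
The eigenvalues of $C_b^\gamma$ are eigenvalues of the Cartan matrix of $Y$. By \eqref{eq:rational}, those that are rational are powers of $2$. Also, the trace of an algebra automorphism of $KQ$ is the number of primitive idempotents that it fixes, so it is a rational integer. In the first case $C_b^\gamma$ has a single entry, which by \eqref{eq:trace} is such a trace. That case is therefore done.

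In the second case $b$ has three simple modules. Since $\gamma$ has odd order, it fixes none of them or all of them, and we may assume the latter. Then $\gamma$ acts on the basic algebra
\[
 \Lambda=\End_{\cO N}(P_1\oplus P_2\oplus P_3)^{\mathrm{op}}\cong\cO Q\otimes\cO A_4
\]
and fixes the three projections $e_1,e_2,e_3$. We may choose the isomorphism so that the $e_i$ lie in $\cO A_4$. We must compute the trace of $\gamma$ on each $e_i\Lambda e_j$.

We have $K\Lambda\cong(KQ)^3\times M_3(KQ)$. Let $z$ be the identity of the last factor, which $\gamma$ fixes. Then $\gamma$ acts on the center $KQ$ of that factor by an automorphism $\sigma$. As $ze_i\Lambda e_i=\cO Q\,ze_i$, the automorphism $\sigma$ preserves $\cO Q$. Let $n$ be its trace.

Suppose $i\neq j$. Then $e_i\Lambda e_j=ze_i\Lambda e_j$ is a free $\cO Q$-module of rank one, on which $\gamma$ acts $\sigma$-semilinearly. This lattice is a sum of eigenspaces of $\gamma$, and $\cO Q$ is local, so it has a generator $x_{ij}$ with $\gamma x_{ij}=\varepsilon_{ij}x_{ij}$. The trace of $\gamma$ on it is $\varepsilon_{ij}n$.

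Each $x_{ij}$ is a unit of $\cO Q$ times a generator of $e_i\cO A_4e_j$. So for distinct $i,j,l$ we have $x_{ij}x_{jl}=\kappa u\,x_{il}$, with $0\neq\kappa\in\cO$ and $u$ a unit of $\cO Q$. Applying $\gamma$ gives
\[
 \sigma(u)=\varepsilon_{ij}\varepsilon_{jl}\varepsilon_{il}^{-1}u .
\]
The scalar here is a root of unity of odd order. It reduces to $1$ in $k$, because $u$ is a unit and $\sigma$ acts trivially on the residue field. Hence $\varepsilon_{ij}\varepsilon_{jl}=\varepsilon_{il}$. The same argument applied to $x_{ij}x_{ji}=\kappa u\,ze_i$ gives $\varepsilon_{ij}\varepsilon_{ji}=1$. So there are roots of unity $\varepsilon_i$ with $\varepsilon_{ij}=\varepsilon_i/\varepsilon_j$.

Finally, $e_i\cO A_4e_i$ is a local subalgebra of rank two in $\cO\times\cO$. Hence there is a proper ideal $\mathfrak a$ of $\cO$ such that
\[
 e_i\Lambda e_i=\{(x,y)\in\cO Q\times\cO Q : x\equiv y \bmod \mathfrak a\,\cO Q\},
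\]
the second coordinate being the $z$-component. Here $\gamma$ acts by a pair $(\sigma_i,\sigma)$. Applying it to the elements $(y,y)$ shows that $\sigma_i\equiv\sigma$ modulo $\mathfrak a$. Both have odd order, so their traces agree, and the trace of $\gamma$ on $e_i\Lambda e_i$ is $2n$.

Thus $C_b^\gamma$ is conjugate, by a diagonal matrix of units, to
\[
 n\begin{pmatrix}2&1&1\\1&2&1\\1&1&2\end{pmatrix}.
\]
This matrix is diagonalizable over $\cO$ because $3$ is a unit. Its eigenvalues $4n,n,n$ are rational, so they are powers of $2$.
\end{proof}

Next we pass from quasisimple groups to central products.

\begin{lemma}\label{lem:product}
Let $F=Z(F)L_1\cdots L_t$, where the $L_i$ are the components of $F$. Let $b$ be a block of $F$ with defect group $D_b$, and let $b_i$ be the block of $L_i$ covered by $b$, with defect group $D_i$. Then
\[
 \frac{\rho(b)}{|D_b|}=\prod_{i=1}^t\frac{\rho(b_i)}{|D_i|}.
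\]
If every $b_i$ is stably split, then so is $b$.
\end{lemma}
\begin{proof}
Put $\hat F=Z(F)\times L_1\times\dots\times L_t$. The product map $\hat F\to F$ has central kernel. Let $W$ be the Sylow $p$-subgroup of this kernel. The simple modules of $b$ inflate to the simple modules of a block $\hat b=b_0\otimes b_1\otimes\dots\otimes b_t$, where $b_0$ is a block of $Z(F)$. An action of $\langle\gamma\rangle$ on $F$ preserves $Z(F)$ and permutes the components, so it lifts to $\hat F$. The $p'$-part of the kernel does not affect projective covers. So Lemma \ref{lem:normalp}, applied to $\hat F\rtimes\langle\gamma\rangle$, gives
\begin{equation}\label{eq:central}
 C_{\hat b}^\gamma=|C_W(\gamma)|\,C_b^\gamma .
\end{equation}
Taking $\gamma=1$ and comparing largest eigenvalues and largest elementary divisors proves the formula.

Now let $\gamma$ be arbitrary. The matrix $C_{\hat b}^\gamma$ is a tensor product with one factor for each orbit of $\gamma$ on the direct factors of $\hat F$. Consider an orbit of length $m$ containing $L_i$. The $\gamma$-stable simple modules for this orbit correspond to the $\gamma^m$-stable simple modules of $b_i$. Their extensions and projective covers are obtained by tensor induction, and hence so are the spaces of homomorphisms in \eqref{eq:trace}. The trace of $\gamma$ on a module tensor induced from $\langle\gamma^m\rangle$ is the trace of $\gamma^m$ on the original module. So this orbit contributes $C_{b_i}^{\gamma^m}$.

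The block $b_0$ is inertial, and so it is stably split. Therefore $C_{\hat b}^\gamma$ is split. Since $C_b^\gamma$ has entries in $\cO$, equation \eqref{eq:central} shows that it is split too.
\end{proof}

\section{Quasisimple Groups}

In this section $p=2$. We will use the following classification.

\begin{theorem}\cite[6.1]{EKKS}\label{thm:EKKS}
Let $b$ be a $2$-block of a quasisimple group $L$ with abelian defect group $D$. Then at least one of the following holds.
\begin{enumerate}
\item $L/Z(L)$ is $\SL_2(2^a)$, a simple Ree group ${}^2G_2(q)$, or $J_1$, and $b$ is the principal block.
\item $L=Co_3$ and $b$ is the nonprincipal block with $D\cong C_2^3$.
\item $b$ is covered by a nilpotent block of some finite group in which $L$ is normal.
\item $b$ is Morita equivalent to a block of $L_0\times L_1$ with defect groups isomorphic to $D$, where $L_0$ is abelian and the covered block of $L_1$ has Klein four defect groups.
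\end{enumerate}
\end{theorem}

Let $r_a$, for $a\geq2$, be the ratio $\rho/|D|$ for the principal $2$-block of $\SL_2(2^a)$. Let $r_J$ be the same ratio for $J_1$. For example, $r_2=(7+\sqrt{33})/8$.

\begin{lemma}\label{lem:ratios}
The numbers $r_a$ and $r_J$ are greater than $1$.
\end{lemma}
\begin{proof}
The principal block of $\SL_2(2^a)$ contains $2^a$ ordinary irreducible characters, of degrees $1$ and $2^a\pm1$. Its nontrivial simple modules have even dimension, by Steinberg's tensor product theorem. The principal block of $J_1$ contains eight characters of odd degree, and its simple modules have dimensions $1,20,56,56,76$ \cite{F}.

In both cases the trivial module occurs in the reduction of each of the $|D|$ characters. So its diagonal Cartan invariant is at least $|D|$. The largest eigenvalue of an irreducible nonnegative matrix with more than one row exceeds every diagonal entry.
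\end{proof}

\begin{lemma}\label{lem:quasi}
Let $b$ be as in Theorem \ref{thm:EKKS}. Then either $b$ is stably split and $\rho(b)=|D|$, or $\rho(b)/|D|$ is one of the numbers $r_a$, $r_J$.
\end{lemma}
\begin{proof}
A stably split block has $\rho(b)=|D|$ by \eqref{eq:RE}.

In case (1) we have $Z(L)=1$. Indeed, the only proper cover of a group on the list is $\SL_2(5)$, whose Sylow $2$-subgroups are not abelian. The principal block of ${}^2G_2(q)$ and the block in case (2) are Morita equivalent to the principal block of $\SL_2(8)\rtimes C_3$, by results of Okuyama and of Koshitani, M\"uller and Noeske (see \cite{E} and \cite{KMN}). By Lemma \ref{lem:pprime}(3) their ratio is $r_3$.

In case (3) the block is inertial by a theorem of Puig \cite{P}, so it is stably split.

A block with Klein four defect groups is Morita equivalent to $\cO(C_2^2)$, to $\cO A_4$, or to the principal block of $\cO A_5$ \cite{L}. So in case (4) either Lemma \ref{lem:A4} applies or the ratio is $r_2$.
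\end{proof}

\section{Reduced Blocks}

Now let $p$ be any prime. We follow the reduction that is customary in work on Donovan's conjecture, as in \cite{EKKS}. Repeated use of the Fong--Reynolds theorem and of the theorem of K\"ulshammer and Puig \cite{KP} gives the following statement.

\begin{theorem}\cite{AE}\label{thm:reduced}
Every block is Morita equivalent to a block $B$ of a finite group $G$, with isomorphic defect groups, such that
\begin{enumerate}
\item every block of a normal subgroup of $G$ which is covered by $B$ is $G$-stable;
\item if $B$ covers a nilpotent block of $N\trianglelefteq G$, then $N\leq Z(G)O_p(G)$.
\end{enumerate}
\end{theorem}

Fix such a block $B$, and assume that its defect group $D$ is abelian. For $N\trianglelefteq G$ let $b_N$ be the block of $N$ covered by $B$. It has defect group $D\cap N$ \cite[9.26]{N}. We will also use Fong's theorem \cite[9.17]{N}: if a stable block of $N\trianglelefteq X$ is covered by just one block of $X$, and that block has defect group $D_X$, then $|X:D_XN|$ is prime to $p$.

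Let $F$ be the generalized Fitting subgroup of $G$, with components $L_1,\dots,L_t$. By (2) we have $O_{p'}(G)\leq Z(G)$, and $O_p(G)\leq D$ is abelian. So $F=Z(F)L_1\cdots L_t$.

\begin{lemma}\label{lem:structure}
There is a normal subgroup $N\geq F$ of $G$ such that $N'=ND$ is normal in $G$ and both $N/F$ and $G/N'$ are $p'$-groups. Every simple module of $b_N$ is $N'$-stable.
\end{lemma}
\begin{proof}
The group $D\cap F$ contains a defect group $D_i$ of the block of $L_i$ covered by $b_F$. If $D_i$ were central in $L_i$, then $B$ would cover a block with central defect group of the product of the conjugates of $L_i$. That block would be nilpotent, contrary to (2). So $D_i$ is not central. Distinct components meet only in their centers, and therefore $C_G(D)$ normalizes every $L_i$. It follows that the normal subgroup
\[
 M=C_G(Z(F))\cap\bigcap_i N_G(L_i)
\]
contains $C_G(D)$, and in particular $D$.

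Every block of $G$ covering $b_M$ has a defect group containing $D$, whose centralizer then lies in $M$. By \cite[9.19, 9.20]{N} that block is $(b_M)^G$. So $B$ is the only block covering $b_M$, and $G/M$ is a $p'$-group by Fong's theorem. Since $C_G(F)\leq F$, the group $M/F$ embeds in $\prod_i\Out(L_i)$, which is solvable by the Schreier conjecture. Thus $G/F$ is $p$-solvable.

Let $X/Y$ be a chief factor of $G$ above $F$ whose order is a power of $p$. Then $b_X$ is the only block covering $b_Y$ \cite[9.6]{N}, so $X=(D\cap X)Y$. Hence $DF/F$ is a Sylow $p$-subgroup of $G/F$. A $p$-solvable group with abelian Sylow $p$-subgroups has $p$-length at most one, so we may take $N/F=O_{p'}(G/F)$.

Finally, let $U$ be a simple module of $b_N$, with stabilizer $T$ in $N'$. Then $U$ extends to $T$, and the extension induces to a simple module of $b_{N'}$ which is relatively $T$-projective. By Kn\"orr's theorem \cite{Kn}, the vertices of a simple module in a block with abelian defect groups are the defect groups. So $T$ contains a conjugate of $D$, and $T=N'$.
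\end{proof}

\section{Eigenvalues of Cartan Matrices}

We keep the notation of the last section. By Lemma \ref{lem:pprime}(3), and by Lemma \ref{lem:layer} applied to the group $N'$,
\[
 \rho(B)=\rho(b_{N'})=|N':N|\,\rho(b_N)=|D:D\cap F|\,\rho(b_F).
\]
Lemma \ref{lem:product} now expresses $\rho(B)/|D|$ in terms of the blocks $b_i$ of the components.

Suppose that all the $b_i$ are stably split. Then so is $b_F$, by Lemma \ref{lem:product}. Choose a complement $H/N$ to $N'/N$ in $G/N$. As $H/F$ is a $p'$-group, Lemma \ref{lem:cosets} shows that $c_H$ is split on $\Br(H|b_F)$, and hence on its direct summand $\Br(H|b_N)$. By Lemma \ref{lem:layer}, $c_G$ is split on $\Br(G|b_N)$. So $C_B$ is split, and $R_B=E_B$ by \eqref{eq:RE}.

Morita equivalences preserve Cartan matrices, so Theorem \ref{thm:reduced} gives the following result for every prime.

\begin{theorem}\label{thm:reduction}
Let $B$ be a $p$-block of a finite group with abelian defect group $D$. There are $p$-blocks $b_1,\dots,b_t$ of quasisimple groups, where $t\geq0$, with abelian defect groups $D_1,\dots,D_t$, such that
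\[
 \frac{\rho(B)}{|D|}=\prod_{i=1}^t\frac{\rho(b_i)}{|D_i|},
\]
and such that $R_B=E_B$ whenever all the $b_i$ are stably split.
\end{theorem}

For $p=2$ we know every factor that can occur, and we obtain our main theorem.

\begin{theorem}\label{thm:main}
Let $B$ be a $2$-block of a finite group with abelian defect group $D$. Then $\rho(B)/|D|$ is a product, possibly empty, of numbers from the list $r_J,r_2,r_3,\dots$, and every such product occurs. In particular $\rho(B)\geq|D|$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\rho(B)$ is an integer;
\item[(b)] $\rho(B)=|D|$;
\item[(c)] the eigenvalues of $C_B$ are its elementary divisors, counted with multiplicity.
\end{enumerate}
\end{theorem}
\begin{proof}
The product formula follows from Theorem \ref{thm:reduction} and Lemma \ref{lem:quasi}. Every product occurs for the principal block of a direct product of groups $J_1$ and $\SL_2(2^a)$. The inequality follows from Lemma \ref{lem:ratios}.

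It remains to show that (a) implies (c). If $\rho(B)$ is an integer, then $\rho(B)\leq|D|$ by \eqref{eq:rational}. So no factor $\rho(b_i)/|D_i|$ is greater than $1$. By Lemmas \ref{lem:ratios} and \ref{lem:quasi} every $b_i$ is stably split, and Theorem \ref{thm:reduction} gives $R_B=E_B$.
\end{proof}

Theorem \ref{thm:reduction} also has a consequence for odd primes.

\begin{corollary}\label{cor:odd}
Fix a prime $p$. Suppose that every $p$-block $b$ of a quasisimple group with abelian defect groups and $\rho(b)\in\mathbb Z$ is inertial. Then \textup{(a)}, \textup{(b)} and \textup{(c)} are equivalent for all $p$-blocks with abelian defect groups.
\end{corollary}
\begin{proof}
Assume (a), so that $\prod_i\rho(b_i)$ is rational. Each Galois conjugate of $\rho(b_i)$ is an eigenvalue of $C_{b_i}$, so it is positive and at most $\rho(b_i)$. A field automorphism that moved some $\rho(b_i)$ would therefore decrease the product. Hence every $\rho(b_i)$ is rational, and so is an integer. The $b_i$ are then inertial, hence stably split, and $R_B=E_B$.
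\end{proof}

This leaves the following question.

\begin{problem}\label{prob}
Let $p$ be odd, and let $b$ be a $p$-block of a quasisimple group with abelian defect groups. If $\rho(b)$ is an integer, must $b$ be inertial?
\end{problem}

The inequality $\rho(B)\geq|D|$, which rules out integer values when $p=2$, is not available for Problem \ref{prob}. The principal $5$-block of $A_5$ has $\rho=(5+\sqrt5)/2<5$. The inequality also fails for nonabelian defect groups, since the $2$-block of $S_4$ has $\rho=(7+\sqrt{17})/2<8$. In both settings one would have to exclude the possibility that $\rho(B)$ is a power of $p$ smaller than $|D|$, and our argument does not do this.

\end{document}
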